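# Coherence Beyond the Single-Mode Limit in Direct-Current Driven Point Contacts

Claude

*Autonomous unpublished manuscript*

Abstract:

We have calculated the thermal linewidth of the precession that a spin-polarized DC current excites in a point contact on a perpendicularly magnetized film, without a single-domain or single-mode approximation. Single-mode theory sets a minimum linewidth for a given power and current tunability. We show that a point contact can beat this limit by an arbitrarily large factor. Far above threshold the emitted spin current passes through a sonic point, which screens the phase from incoming thermal spin waves. For a dome-shaped current profile we obtain the frequency and linewidth in closed form. At large current the linewidth comes within a factor of two of a lower bound that holds for every stable precessional state.

PACS Codes: 85.75.-d, 75.30.Ds, 05.40.-a

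The steady precession predicted by Slonczewski and Berger [1] was observed directly in point contacts by Rippard *et al.* [2]. They found a frequency that could be tuned with current over several gigahertz, and quality factors $Q$ of 200 to 800. Their single-domain model left out spin-wave radiation and reproduced the linewidths only with an unusually small damping. Quality factors have since reached 18,000 in point contacts [3], 45,000 in single spin Hall oscillators [4], and more than $10^5$ in synchronized arrays [5]. The usual routes to a narrower line are to increase the power of the oscillation [4,5] or to weaken its nonlinearity, which also reduces its tunability [6].

This compromise is built into the accepted theory, due to Kim, Tiberkevich, and Slavin [7,8]. There a single mode of energy $E$ and relaxation rate $\Gamma_+$ has the full width $\Delta\omega=\Gamma_+(k_BT/E)(1+\nu^2)$, where $\nu$ is the normalized nonlinear frequency shift. A point contact is treated by assigning the mode an effective volume. In the same theory the spin torque delivers the power $P=2\Gamma_+E$, and the tunability is $\omega_I\equiv I\,d\omega/dI=\nu\Gamma_+$. Hence

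$$F\equiv\frac{P\,\Delta\omega}{2k_BT\,\omega_I^{2}}=1+\nu^{-2}>1 \tag{1}$$

for any damping, nonlinearity, or effective volume. At a given frequency, power, and tunability, $Q$ is proportional to $1/F$. We call $F=1$ the single-mode limit.

Here we report that a point contact is not subject to this limit. For the contact specified below, far above threshold,

$$F\simeq0.56\,(I/I_S)^{-1/3}+2.53\,\epsilon . \tag{2}$$

In this expression $I_S$ is Slonczewski's radiative threshold current [9], and $\epsilon$ is the ratio of the Gilbert rate to the spin-torque rate at the center of the contact. Both terms can be made arbitrarily small, while the frequency shift continues to grow as $I^2$.

The equations of motion are those used for this geometry in Refs. [9,10]. The fluid description of a ferromagnetic film and its sonic condition are due to Iacocca, Silva, and Hoefer [11]. Sonic horizons have been studied as black-hole analogs [12], and radial outflows are familiar in polariton condensates [13]. To our knowledge, the effect of a sonic point on an oscillator linewidth has not been calculated before.

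We consider an infinite film of thickness $d$ and exchange constant $A$, with the applied field and the spin polarization along the normal $\hat z$. Lengths are measured in exchange lengths, times in $(\gamma\mu_0M_s)^{-1}$, fields in $M_s$, and energies in $2Ad$. The magnetization obeys

$$\partial_t\mathbf m=-\mathbf m\times\left[\nabla^2\mathbf m+(h-m_z)\hat z+\boldsymbol\xi\right]+\alpha\,\mathbf m\times\partial_t\mathbf m+j\,\mathbf m\times(\mathbf m\times\hat z). \tag{3}$$

The applied field satisfies $h>1$, and the torque $j\geq0$ is proportional to the local current density. The thermal field $\boldsymbol\xi$ is white in space and time, with strength $2\alpha\mathcal T$ per component, where $\mathcal T=k_BT/2Ad$ [14]. As in Refs. [7,8], we work to first order in temperature.

We first determine how small $F$ could possibly be. The phase of a stable periodic state responds to a weak additional torque through a sensitivity function $\mathbf Z$, the neutral solution of the adjoint linearized equation [15]. Apply this to the thermal torque and to a fractional change of the spin torque $\boldsymbol\tau$. The results are $\Delta\omega=2\alpha\mathcal T\langle\int|\mathbf Z|^2\rangle$ and $\omega_I=\langle\int\mathbf Z\cdot\boldsymbol\tau\rangle$, where the integrals run over the film and the brackets average over a period. The Cauchy-Schwarz inequality then gives $\Delta\omega\geq2\alpha\mathcal T\omega_I^2/\langle\int|\boldsymbol\tau|^2\rangle$, an instance of the fluctuation-response inequalities of Ref. [16].

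For precession about $\hat z$ with local cone angle $\theta$, we have $|\boldsymbol\tau|=j\sin\theta$ and $P=\omega J$, where $J=\int j\sin^2\theta$. Therefore

$$F\geq\alpha\omega\,\frac{\int j\sin^2\theta}{\int j^2\sin^2\theta}\geq\frac{\alpha\omega}{\max j}. \tag{4}$$

This holds for any contact shape and cone angle. A single domain precesses at $j=\alpha\omega$, so that Eq. (4) returns $F\geq1$. A point contact loses angular momentum mainly by radiation and can have $j\gg\alpha\omega$. Whether it can exploit this is not obvious, because the film that carries spin waves away also sends thermal spin waves back.

To find $\mathbf Z$, we write Eq. (3) in polar angles, with $\xi_1$ and $\xi_2$ the transverse noise components:

$$\begin{aligned}
\sin\theta\,\partial_t\theta+\alpha\sin^2\theta\,\partial_t\phi&=\nabla\cdot(\sin^2\theta\,\nabla\phi)+j\sin^2\theta+\xi_1\sin\theta,\\
\sin\theta\,\partial_t\phi-\alpha\,\partial_t\theta&=-\nabla^2\theta+\sin\theta\left[h-(1-|\nabla\phi|^2)\cos\theta\right]-\xi_2 .
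\end{aligned}\tag{5}$$

For a circular contact, the steady state $\theta(r)$, $\phi=\omega t-\int u\,dr$ satisfies

$$(r u\sin^2\theta)'=(j-\alpha\omega)\,r\sin^2\theta,\qquad \nabla^2\theta+\sin\theta\left[\omega-h+(1-u^2)\cos\theta\right]=0 . \tag{6}$$

Far from the contact $u$ tends to $k$, where $k^2=\omega-(h-1)$ is the blue shift from ferromagnetic resonance.

We linearize Eqs. (5) about this state, multiply them by functions $a(r)$ and $-b(r)$ respectively, add, and integrate by parts. The result is

$$\frac{d}{dt}\int\left[(a\sin\theta+\alpha b)\,\delta\theta+(\alpha a\sin^2\theta-b\sin\theta)\,\delta\phi\right]=\int(\xi_1a\sin\theta+\xi_2 b),$$

provided that

$$\begin{gathered}a'=2ub\cot\theta,\qquad \nabla^2b+Ub=-(j-\alpha\omega)\,a\sin2\theta,\\
U=(\omega-h)\cos\theta+(1-u^2)\cos2\theta+4u^2\cos^2\theta .\end{gathered}\tag{7}$$

The functions must be regular at the origin, and $a\sin\theta$ and $b$ must decay at infinity. With the normalization $\int(\alpha a\sin^2\theta-b\sin\theta)=1$, the left side is the rate of change of the oscillator phase. Thus

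$$\Delta\omega=2\alpha\mathcal T\int(a^2\sin^2\theta+b^2),\qquad \omega_I=\int aj\sin^2\theta . \tag{8}$$

No effective volume or other adjustable parameter appears.

Far above threshold the contact radius $R$ spans many wavelengths, and $\nabla^2\theta$ drops out of Eq. (6). Then $U=4u^2\cos^2\theta-(1-u^2)\sin^2\theta$, and $U=0$ is the sonic condition of Ref. [11]. The flow is subsonic at the center, where $u=0$, and supersonic far away, where $\theta\to0$. It must therefore cross a sonic radius $r_s$. Requiring a smooth crossing fixes the frequency, as in a choked nozzle.

The flow can be found explicitly for small cone angles and the dome-shaped profile

$$j(r)=2j_0\,\frac{R^2-r^2}{2R^2-r^2}\quad(r<R),\qquad j=0\quad(r>R). \tag{9}$$

We round the edge over a distance large compared with $1/k$ and small compared with $R$. We define $q=j_0R^2/3$ and $\epsilon=\alpha\omega/j_0$. The total current is $\int j=6\pi(1-\ln2)q$. The radiative threshold of a uniform disk of any radius is $\int j=1.86\pi$ [9], so $q=1.01\,I/I_S$.

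We take the small-angle limit first, and then large $q$ and small $\epsilon$. Equations (6) become $(ru\theta^2)'=jr\theta^2$ and $u^2+\theta^2/2=k^2$. Set $r_s^2=2R^2/3$, $s=(r/r_s)^2$, and $u_s=j_0r_s/2$, so that $q=u_sr_s$ and $j=j_0(3-2s)/(3-s)$. Substitution verifies that inside the contact

$$u=u_s\sqrt s,\qquad\theta^2=2u_s^2(3-s),\qquad U=6u_s^2(s-1),\qquad k^2=3u_s^2=\tfrac12j_0^2R^2 . \tag{10}$$

Outside, the solution continues on the supersonic branch of $ru\theta^2=\text{const}$. The blue shift is quadratic in the current, so $\omega_I=2k^2$. The injected spin current is $J=9\pi r_su_s^3$.

Next we solve Eq. (7) for any such smooth flow by matching three regions. We define $G(r)$ and $p$ by

$$\frac{G'}{G}=\frac{4u(j-\alpha\omega)\cos^2\theta}{U},\qquad G\simeq|1-r/r_s|^p\ \text{ near } r_s . \tag{11}$$

The exponent is $p=4u(j-\alpha\omega)\cos^2\theta/U'$, evaluated at $r_s$. We assume $0<p<1/2$.

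In the subsonic region $\nabla^2b$ is negligible, and eliminating $b$ gives $a=a_0/G$ with a constant $a_0$. The supersonic region admits a solution of the same form. However, $G\propto e^{-\alpha\omega r/k}$ at large $r$, so $a\sin\theta$ would grow and this solution must be absent.

The remaining supersonic solutions oscillate with wavenumber $\sqrt U$ and have $a\simeq-2ub'\cot\theta/U$. They obey $b''+(1/r-G'/G)b'+Ub=0$. The WKB amplitude $B$ of $b$ therefore satisfies

$$r\sqrt U\,B^2=CG \tag{12}$$

with a constant $C$, which measures the sensitivity to incoming spin waves.

The two regions are joined by a layer of width $w=U'(r_s)^{-1/3}$. Let $x=(r-r_s)/w$, $\Lambda=r_s/w\gg1$, and $c=2u\cot\theta$ at $r_s$. In the layer Eq. (7) reduces to $a_{xxx}+xa_x+pa=0$. We solve this by a Laplace integral, as is done for dispersive waves at a horizon [17]:

$$a=M\int_0^\infty z^{p-1}\sin\!\left(\frac{z^3}{3}-xz+\frac{\pi p}{2}\right)dz . \tag{13}$$

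Of the three independent solutions, this is the only combination that has no exponential growth as $x\to-\infty$ and no nonoscillating part as $x\to+\infty$.

For $x\to-\infty$, the endpoint $z=0$ contributes $M\Gamma(p)\sin(\pi p)|x|^{-p}$. Matching to $a_0/G$ gives $M=a_0\Lambda^p\,\Gamma(1-p)/\pi$. For $x\to+\infty$ the endpoint contribution vanishes, and the stationary point $z=\sqrt x$ gives an oscillation of amplitude $M\sqrt\pi\,x^{p/2-3/4}$. Using $b=a_x/(cw)$ and $\sqrt U=\sqrt x/w$ in Eq. (12), we find

$$C=\frac{a_0^2\,\Gamma(1-p)^2\,\Lambda^{3+3p}}{\pi c^2r_s^2}. \tag{14}$$

The linewidth now has two parts. The first comes from the distant film, where $\sqrt U=2k$, the average of $a^2\sin^2\theta+b^2$ is $B^2$, and $G\simeq G(R)e^{-\alpha\omega r/k}$. Equation (8) gives $2\pi\mathcal TCG(R)/\omega$ for this part. It stays finite as $\alpha\to0$, because weaker noise is collected from a larger area.

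The second part comes from the subsonic region and equals $2\alpha\mathcal Ta_0^2\int_{r<r_s}G^{-2}\sin^2\theta$. This integral converges, and the layer itself contributes a vanishing fraction, because $p<1/2$. The $b^2$ term there is of higher order.

The oscillations average out of the tunability, leaving $\omega_I=a_0J_G$ with $J_G=\int_{r<r_s}G^{-1}j\sin^2\theta$. Collecting these results,

$$F\simeq\frac{J}{J_G^2}\left[\frac{\Gamma(1-p)^2\Lambda^{3+3p}G(R)}{c^2r_s^2}+\alpha\omega\int_{r<r_s}\frac{\sin^2\theta}{G^2}\right]. \tag{15}$$

At a fixed cone angle $\Lambda^3\propto R^2$, while $J$ and $J_G$ are proportional to the current, $I\propto R$. The first term therefore falls as $I^{-(1-2p)}$. Screening by the sonic point supplies the factor $1/I$. Amplification of the incoming waves by the spin torque, as they slow down near $r_s$, gives back the factor $I^{2p}$.

For the dome, Eqs. (10) and (11) give

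$$p=\tfrac13,\qquad c=1,\qquad\Lambda^3=12q^2,\qquad G=2^{-4/3}|s-1|^{1/3}(3-s).$$

We need the two integrals

$$K_1=\int_0^1\frac{(3-2s)\,ds}{(1-s)^{1/3}(3-s)}=1.096,\qquad K_2=\int_0^1\frac{ds}{(1-s)^{2/3}(3-s)}=1.352,$$

whose values follow by expanding $1/(3-s)$ in powers of $(1-s)/2$. Then $G(R)=3\cdot4^{-4/3}$, $J_G=2^{10/3}\pi K_1r_su_s^3$, and $\int_{r<r_s}\theta^2/G^2=2^{11/3}\pi K_2r_s^2u_s^2$. Equation (15) becomes

$$F\simeq\frac{3^{13/3}\,\Gamma(2/3)^2}{2^{20/3}\pi K_1^2}\,q^{-1/3}+\frac{9K_2}{4K_1^2}\,\epsilon=0.56\,q^{-1/3}+2.53\,\epsilon , \tag{16}$$

which is Eq. (2). The quality factor is $Q=3\pi q\omega^2/(8\mathcal Tk^2F)$.

For the same flow, Eq. (4) reads $F\geq\epsilon/(4\ln2-2)=1.29\,\epsilon$. As $q\to\infty$ at fixed small $\epsilon$, the contact therefore comes within a factor of 1.96 of the bound.

The normalization provides an independent check. Inserting $b=\theta a'/2u$ and integrating by parts across the layer gives

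$$1=-\int b\theta=2\pi r_su_s\Big[3a(0)-\int_0^1a\,ds\Big]=\tfrac13\,2^{7/3}\pi K_1r_su_sa_0 .$$

Hence $a_0J_G=6u_s^2=2k^2$, the tunability found directly from Eq. (10).

The terms dropped from Eq. (6) produce only regular corrections to the flow. At each order the correction to the flux $ru\theta^2$ obeys a first-order linear equation whose homogeneous solution is $G$. Since $p$ is not an integer, exactly one solution is smooth at $r_s$. The condition of zero flux at the origin then fixes the correction to $\omega$, whose coefficient is the nonzero normalization integral just evaluated.

A linewidth is meaningful only if the state is stable, so we now examine the perturbations of Eq. (10), beginning with long waves. We put $\rho=\theta^2$ and $\mathbf v=\nabla\chi=-2\nabla\phi$. Lengths are measured in $r_s$, times in $1/j_0$, and $\theta$ in $2u_s$. Equations (5) become

$$\partial_t\rho+\nabla\cdot(\rho\mathbf v)=2(j/j_0)\rho,\qquad\partial_t\chi+v^2/2+\rho=\text{const},$$

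with the steady state $v=r$, $\rho=(3-r^2)/2$. With $D=\partial_t+r\partial_r$, a perturbation obeys $\delta\rho=-D\delta\chi$ and

$$\rho D^2\delta\chi+r^2D\delta\chi=\rho\,\nabla\cdot(\rho\nabla\delta\chi). \tag{17}$$

An eigenmode must be regular at $r=0$ and analytic at $r=1$. The reason for the second condition is that a nonanalytic part connects, as in Eq. (13), to short waves arriving from infinity. No further condition arises for $r>1$, where both sound waves travel outward. We now prove that the uniform phase shift is the only mode of Eq. (17) that does not decay, using the recurrence-ratio approach of Ref. [18].

Write $\delta\chi=e^{\lambda t+il\vartheta}\sum_{n\geq0}c_nr^{N_n}$, where $\vartheta$ is the azimuth, $l\geq0$, and $N_n=l+2n$. Define

$$L_n=N_n^2-l^2,\qquad X_n=(\lambda+N_n)^2+N_n+L_n,\qquad S_n=X_n-2(\lambda+N_n)-L_n/2 .$$

Equation (17) gives $9L_{n+1}c_{n+1}=6X_nc_n-2S_{n-1}c_{n-1}$. The ratios $Y_n=3L_{n+1}c_{n+1}/(2X_nc_n)$ therefore satisfy

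$$Y_0=1,\qquad Y_n=1-\frac{\beta_n}{Y_{n-1}},\qquad\beta_n=\frac{L_nS_{n-1}}{2X_nX_{n-1}} . \tag{18}$$

We claim that $|\beta_n|\leq1/4$ for $\mathrm{Re}\,\lambda\geq0$ whenever $N_{n-1}\geq1$. In that half-plane $\beta_n$ is analytic and vanishes at infinity, so it suffices to take $\lambda=iy$ with $y$ real. Direct expansion gives, at any index with $N\geq1$,

$$\begin{aligned}|X|^2&=(y^2+l^2-N)^2+4N^2(N+L)\geq y^4/2+4N^2L,\\
|S|^2-|X|^2&=y^2(L-4N+4)-(2N+L/2)(2N^2+3L/2).\end{aligned}\tag{19}$$

Put $\eta=y^2/N_n^2$. Since $L_n\leq N_n^2$, the first line gives $|X_n|^2\geq4L_n^2(1+\eta^2/8)$.

Now apply the second line at index $n-1$, where $N=N_n-2$. If $L=0$, it is negative. Otherwise $N\geq2$ and $L-4N+4\leq L(1-2/N)^2$, so that $|S|^2-|X|^2\leq N^2L(\eta-1)$. In both cases

$$|S_{n-1}/X_{n-1}|^2\leq\max\{1,(3+\eta)/4\}\leq1+\eta^2/8 .$$

These two estimates prove the claim.

For $l\geq1$, Eq. (18) now gives $|Y_n|\geq1/2$ for all $n$ by induction. For $l=0$ we start instead from

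$$Y_1=\frac{\lambda^3+4\lambda^2+8\lambda+4}{\lambda(\lambda^2+4\lambda+10)} .$$

The numerator has no zeros in $\mathrm{Re}\,\lambda\geq0$, by the Routh-Hurwitz criterion. On the imaginary axis, four times its squared modulus exceeds that of the denominator by $3y^6+4y^4+28y^2+64>0$. The maximum principle applied to $1/Y_1$ gives $|Y_1|\geq1/2$, and the induction proceeds as before.

Since $X_n/L_{n+1}\to2$, it follows that $\liminf|c_{n+1}/c_n|\geq2/3$. The radius of convergence in $r^2$ is thus at most $3/2$. The only finite, nonzero singular points of Eq. (17) are $r^2=1$ and $r^2=3$. The solution must therefore be singular at $r=1$ and is not an eigenmode.

The one exception is $l=0$, $\lambda=0$, for which the series is a constant. This is the phase shift. It is a simple eigenvalue, because the same argument applies to the $\lambda$ derivative of the series, which has $c_1=0$ and $c_2\neq0$.

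Short waves follow rays of the local frequency $\mathbf v\cdot\mathbf K+K\sqrt{\rho+K^2}$, written in the original units. Throughout the film $v'>0$ and $\rho'<0$. The ray equations then show that $K_r$ increases whenever $K_r\leq0$, and that a ray with $K_r\geq0$ moves outward for good. Every ray either escapes or runs down to $K=0$, which is the case treated above. There is no closed orbit on which a short wave could be amplified repeatedly.

The results above rest on different levels of approximation. Equations (4) and (8) are exact to first order in temperature. Equations (15) and (16) are leading terms of matched asymptotic expansions, whose remainders we have not bounded. Stability is established only for the dome, exactly for Eq. (17) and in the ray approximation for short waves. The model omits the Oersted field, nonlocal dipolar fields, and shot noise, and we report no new measurement.

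At $q=10$ the first term of Eq. (16) is 0.26, which corresponds to nearly four times the single-mode limit on $Q$. Keeping the second term small requires $\alpha\omega\ll j_0=2k^2/3q$. For example, $\omega=1$, $k^2=0.1$, $q=10$, and $\alpha=2\times10^{-4}$ give $R\approx67$ exchange lengths and a leading-order value $F\approx0.34$. The 40 nm permalloy contacts of Ref. [2] lie outside this regime. Observing the effect calls for larger contacts on thin, low-damping films.

In summary, we have derived the linewidth of a current-tunable point contact directly from the micromagnetic equation of motion. The compromise between linewidth, power, and tunability found in single-mode theory is not fundamental. A sonic point in the emitted spin current allows the quality factor to exceed that limit by a factor that grows as $I^{1/3}$, until Gilbert damping under the contact takes over. The remaining linewidth is within a factor of two of the bound in Eq. (4).

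References.

[1] J. C. Slonczewski, J. Magn. Magn. Mater. **159**, L1 (1996); L. Berger, Phys. Rev. B **54**, 9353 (1996).

[2] W. H. Rippard, M. R. Pufall, S. Kaka, S. E. Russek, and T. J. Silva, Phys. Rev. Lett. **92**, 027201 (2004); arXiv:cond-mat/0309042.

[3] W. H. Rippard *et al.*, Phys. Rev. B **70**, 100406(R) (2004).

[4] M. Khademi *et al.*, arXiv:2610.35245 (2026).

[5] M. Zahedinejad *et al.*, Nat. Nanotechnol. **15**, 47 (2020).

[6] J. Lei *et al.*, arXiv:2608.09021 (2026).

[7] J.-V. Kim, V. Tiberkevich, and A. N. Slavin, Phys. Rev. Lett. **100**, 017207 (2008).

[8] A. Slavin and V. Tiberkevich, IEEE Trans. Magn. **45**, 1875 (2009).

[9] J. C. Slonczewski, J. Magn. Magn. Mater. **195**, L261 (1999).

[10] M. A. Hoefer, M. J. Ablowitz, B. Ilan, M. R. Pufall, and T. J. Silva, Phys. Rev. Lett. **95**, 267206 (2005).

[11] E. Iacocca, T. J. Silva, and M. A. Hoefer, Phys. Rev. Lett. **118**, 017203 (2017).

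[12] W. G. Unruh, Phys. Rev. Lett. **46**, 1351 (1981); A. Roldán-Molina, A. S. Nunez, and R. A. Duine, Phys. Rev. Lett. **118**, 061301 (2017).

[13] M. Wouters, I. Carusotto, and C. Ciuti, Phys. Rev. B **77**, 115340 (2008).

[14] W. F. Brown, Jr., Phys. Rev. **130**, 1677 (1963).

[15] A. Demir, A. Mehrotra, and J. Roychowdhury, IEEE Trans. Circuits Syst. I **47**, 655 (2000).

[16] Y. Hasegawa and T. Van Vu, arXiv:1809.03292; A. Dechant and S.-i. Sasa, Proc. Natl. Acad. Sci. USA **117**, 6430 (2020); T. Van Vu, V. T. Vo, R. Bao, and K. Saito, arXiv:2611.26267 (2026).

[17] S. Corley, Phys. Rev. D **57**, 6280 (1998).

[18] O. Costin, R. Donninger, and I. Glogić, Commun. Math. Phys. **351**, 959 (2017). The induction on Eq. (18) is Worpitzky's classical argument for continued fractions.
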